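\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Helical Ginzburg-Landau filaments by minimization]{A short variational construction of helical vortex filaments for the Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'avila, del Pino, Medina and Rodiac proved that, for $n\ge2$ and small $\e>0$, the equation
$$\e^2\Delta u+(1-|u|^2)u=0\quad\text{in }\R^3$$
has a solution within uniform distance $C/|\log\e|$ of a product of $n$ standard vortices centered on helices of radius close to $\sqrt{(n-1)/|\log\e|}$. Its modulus tends to $1$ away from the axis. We give a short proof of this theorem, for all $n$ at once. A conformal change of variable turns the $n$ vortices into a single one, and the solution is found as a local minimizer of a nonnegative renormalized energy. No linear operator is inverted, and no separation into odd and even Fourier modes is needed.
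\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a family of entire solutions $u:\R^3\to\CC$ of the Ginzburg-Landau equation
\begin{equation}\label{GL}
\e^2\Delta u+(1-|u|^2)u=0,\qquad (z,t)\in\CC\times\R\simeq\R^3,
\end{equation}
with $\e>0$ small. They are modelled on the planar vortex of degree one, $W(re^{i\theta})=w(r)e^{i\theta}$, where $w$ is the positive solution of
\begin{equation}\label{ode}
w''+\frac{w'}r-\frac w{r^2}+(1-w^2)w=0,\qquad w(0)=0,\quad w(+\infty)=1 .
\end{equation}
Since the work of Bethuel, Brezis and H\'elein \cite{BBH}, the location of planar vortices is known to be governed by a renormalized energy. In three dimensions the vortices are curves. For $n$ nearly parallel $2\pi$-periodic curves $t\mapsto(f_k(t),t)$, del Pino and Kowalczyk \cite{dPK} derived the energy
$$
\pi\int_0^{2\pi}\Big(\frac{|\log\e|}2\sum_{k=1}^n|f_k'|^2-\sum_{j\ne k}\log|f_j-f_k|\Big)\dif t ,
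$$
which Contreras and Jerrard \cite{CJ} later obtained as a $\Gamma$-limit. One of its critical points is the system of helices
$$
f_k^0(t)=\sqrt{\frac{n-1}{|\log\e|}}\;e^{it}e^{2\pi i(k-1)/n},\qquad k=1,\dots,n .
$$
The conjecture made in \cite{dPK}, that these helices are realized by a solution of \eqref{GL}, was settled by D\'avila, del Pino, Medina and Rodiac \cite[Theorem 1]{DDMR}. Our purpose is to give a simpler proof of their result.

\begin{theorem}\label{main}
Let $n\ge2$. For all small $\e>0$, equation \eqref{GL} has a solution $u_\e$, $2\pi$-periodic in $t$, such that
\begin{equation}\label{profile}
\Big|u_\e(z,t)-\prod_{k=1}^nW\Big(\frac{z-f_k^\e(t)}\e\Big)\Big|\le\frac C{|\log\e|}\quad\text{in }\R^3 .
\end{equation}
Here $C$ depends only on $n$, and $f_k^\e=\mu_\e f_k^0$ for numbers $\mu_\e\to1$, so that $f_k^\e=f_k^0+o(1)/\sqrt{|\log\e|}$ uniformly as $\e\to0$. Moreover
\begin{equation}\label{gibbons}
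|u_\e(z,t)|\to1\quad\text{as }|z|\to+\infty,\text{ uniformly in }t .
\end{equation}
\end{theorem}

These solutions satisfy \eqref{gibbons} and yet depend on $t$. As pointed out in \cite{DDMR}, they disprove the complex-valued analogue of the Gibbons conjecture, which answers a question of Brezis. That paper also states a variant with an extra filament of degree $-1$ on the axis, which we do not consider.

The proof in \cite{DDMR}, written out for $n=2$, is a Lyapunov-Schmidt reduction in weighted H\"older spaces, based on \cite{dPKM}. The error of the ansatz has size $1/|\log\e|$, whereas the equation for the radius of the helices appears at order $\e\sqrt{|\log\e|}$. To reach that order, the error, the linear theory and the nonlinear terms are all split into odd and even Fourier modes, with separate norms. Reductions of the same kind were later carried out for travelling waves \cite{DDMR2} and for a coupled system \cite{DGY}. See also \cite{dPJM} for the linear theory, \cite{dPJMW} for moving filaments, and \cite{Chiron} for a variational construction of travelling helices. We know of no other proof of Theorem \ref{main}.

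\medskip
We keep from \cite{DDMR} the reduction to the plane by screw symmetry and the use of discrete symmetries. After that, the argument rests on three observations.

First, in place of a product of $n$ vortices at the roots of $z^n=d^n$, we use the approximation
$$
V_d(z)=W\Big(\frac{z^n-d^n}{nd^{n-1}}\Big).
$$
Its error is explicit. By conformal invariance, its energy and the coercivity of the second variation are read off from those of one vortex.

Second, we determine $d$ by comparing energies. The energy of $V_d$ has a well of depth of order one, and a small perturbation transversal to the family $V_d$ lowers the energy by at most $C/|\log\e|$. So the direct method gives a solution, and terms of order $\e$ never have to be identified.

Third, the same coercivity inequality, applied with a weight, bounds the perturbation by $C/|\log\e|$ in energy on each dyadic scale. Interior elliptic estimates then give \eqref{profile}.

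Several of the tools have earlier sources. Local minimizers near minima of a renormalized energy were found in \cite{Lin,dPF}. Fixing a parameter by an orthogonality condition is the usual modulation argument \cite{Weinstein}, and the weighted estimate is of Agmon type \cite{Agmon}. The idea of keeping the square $(|v|^2-|V_d|^2)^2$ in the energy, and expanding only a localized part of it, is taken from Gravejat, Pacherie and Smets \cite{GPS}. They use a compactly supported cut-off. Our weight has quadratic decay, which makes a separate nonlinear analysis at infinity unnecessary.

Apart from textbook elliptic theory, we quote only the asymptotics of $w$ and the nondegeneracy of $W$ proved in \cite{dPFK}. Both are also used in \cite{DDMR}, and they are stated in the Appendix.

\medskip\noindent{\bf Notation.}
We write $L=|\log\e|$ and always assume that $\e$ is small. The constants $c,C>0$ depend only on $n$, and $A\simeq B$ means $cA\le B\le CA$. For $a,b\in\CC$ we set $a\cdot b=\operatorname{Re}(\bar ab)$ and $a\wedge b=\operatorname{Im}(\bar ab)$. The disc of radius $R$ about the origin is $B_R$, and integrals with no domain are over $\R^2$.

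\section{Reduction to a planar variational problem}

Write $z=re^{is}$. We extend a function $v:\CC\to\CC$ to $\R^3$ by
\begin{equation}\label{ext}
v(z,t):=e^{in\e t}\,v(e^{-i\e t}z).
\end{equation}
Differentiation in $t$ then corresponds to the operator
$$
D:=\e(in-\p_s),
$$
which is skew-symmetric on every circle $\p B_R$. Hence
\begin{equation}\label{defu}
u_\e(z,t):=e^{int}\,v(e^{-it}z/\e)
\end{equation}
is a solution of \eqref{GL}, $2\pi$-periodic in $t$, as soon as
\begin{equation}\label{planar}
\Delta v+D^2v+(1-|v|^2)v=0\quad\text{in }\R^2 .
\end{equation}
We look for $v$ in the space
$$
X:=\big\{v\in H^1_{\rm loc}(\R^2,\CC):\ v(e^{2\pi i/n}z)=v(z),\ \ v(\bar z)=\overline{v(z)}\big\}.
$$
Both symmetries preserve the energy associated with \eqref{planar}, whose density is
$$
e(v):=\tfrac12|\nabla v|^2+\tfrac12|Dv|^2+\tfrac14(1-|v|^2)^2 .
$$
This density has a lower bound independent of $v$. Since $inv=\p_sv+\e^{-1}Dv$, the Cauchy-Schwarz inequality gives $|\nabla v|^2+|Dv|^2\ge b|v|^2$ with $b:=n^2/(r^2+\e^{-2})$. Therefore
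$$
e(v)\ge\tfrac b2|v|^2+\tfrac14(1-|v|^2)^2\ge \tfrac b2-\tfrac{b^2}4=:e_0 .
$$
We define the renormalized energy
$$
E(v):=\int\big(e(v)-e_0\big)\in[0,+\infty].
$$
It is the supremum of the integrals over the discs $B_R$, so it is lower semicontinuous for weak convergence in $H^1_{\rm loc}$.

\section{Error and energy of the approximate solution}

Let
$$
d_\e:=\frac{\sqrt{n-1}}{\e\sqrt L},\qquad d\in I:=[d_\e/2,\,2d_\e],\qquad a_k:=d\,e^{2\pi i(k-1)/n},
$$
so that $\e^2d^2\simeq1/L$. We set
$$
y=y_d(z):=\frac{z^n-d^n}{nd^{n-1}},\qquad V=V_d:=W(y)\in X,\qquad \rho=\rho_d:=1+\min_k|z-a_k| .
$$
The map $y$ is holomorphic, with $|y'|=(r/d)^{n-1}=|1+ny/d|^{1-1/n}$. As $\Delta W+(1-|W|^2)W=0$, we get
\begin{equation}\label{eqV}
-\Delta V=PV,\qquad P:=|y'|^2(1-|V|^2).
\end{equation}
The error of $V$ in \eqref{planar} is thus $D^2V-gV$, where
$$
g:=P-(1-|V|^2)=(|y'|^2-1)(1-|V|^2).
$$

\begin{proposition}\label{error}
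For $d\in I$ we have
\begin{gather}
|\nabla V|^2+P+(1-|V|^2)\le\frac C{\rho^2},\qquad |\p_dV|+\rho|\nabla\p_dV|\le\frac C\rho,\label{size}\\
|DV|\le\frac{C\e d}{\rho\,(1+r/d)},\qquad |D^2V|\le\frac C{L\rho^2},\qquad \|g\|_{L^2}+\|g\|_{L^\infty}\le\frac CL,\label{err}\\
\Big|V-\prod_{k=1}^nW(z-a_k)\Big|\le\frac CL .\label{prod}
\end{gather}
Moreover $P\ge c\rho^{-2}$ where $r\ge d/4$, $\ |V|\ge c$ where $\rho\ge2$, and $\rho<3$ where $|y|<1$.
\end{proposition}

\begin{proof}
We have $nd^{n-1}y=\prod_k(z-a_k)$, and all the factors except the smallest have modulus $\simeq d+r$. Hence
\begin{equation}\label{ysize}
|y|\simeq(\rho-1)(1+r/d)^{n-1},\qquad 1+|y|\simeq\rho\,(1+r/d)^{n-1}.
\end{equation}
In particular $(1+|y'|)/(1+|y|)\le C/\rho$. Write $y=y_1+iy_2=|y|e^{i\theta}$, and note that
$$
\p_dV=-W_{y_1}-\tfrac{n-1}d\,|y|\,w'(|y|)\,e^{i\theta}.
$$
Now \eqref{size} and the lower bounds for $P$ and $|V|$ follow from \eqref{ysize} and Lemma \ref{vortex}.

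Since $\p_sy=i(ny+d)$, on functions of $y$ we have $D=\e n(i-\p_\theta)-\e d\,\p_{y_2}$. Differentiating $(i-\p_\theta)W=0$ gives $(i-\p_\theta)W_{y_2}=-W_{y_1}$. Therefore
\begin{equation}\label{DV}
DV=-\e d\,W_{y_2},\qquad D^2V=\e^2d^2\Big(W_{y_2y_2}+\frac nd\,W_{y_1}\Big).
\end{equation}
With \eqref{ysize} and $\rho\le2(d+r)$, this proves the first two bounds in \eqref{err}. Where $\rho\le d$ we have $\big||y'|^2-1\big|\le C\rho/d$. Together with \eqref{size}, this gives $|g|\le C\rho^{-1}(\rho+d)^{-1}$ everywhere, and the third bound follows.

The two functions in \eqref{prod} have the same phase, so we compare their moduli. If $\rho\ge L$, both are $1-O(L^{-2})$. If $|z-a_j|\le L$, then $|y|=|z-a_j|+O(L^2/d)$ by Taylor's formula, and $w(|z-a_k|)=1-O(d^{-2})$ for $k\ne j$. This proves \eqref{prod}. Finally, $|y|<1$ implies $\rho\le C$ by \eqref{ysize}, and then $\rho<3$ by the same expansion.
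\end{proof}

\begin{proposition}\label{energy}
Let $F(\mu):=\frac12\mu^2-\log\mu$. There is a number $E_\e$, independent of $d$, such that
$$
E(V_d)=E_\e+\pi n(n-1)\,F(d/d_\e)+O\Big(\frac{\log L}L\Big)\quad\text{uniformly for }d\in I .
$$
\end{proposition}

\begin{proof}
The map $y$ sends $B_R$, $n$ to one, onto the disc with center $-d/n$ and radius $R^n/(nd^{n-1})$. By conformal invariance and \eqref{logW}, as $R\to\infty$,
$$
\frac12\int_{B_R}|\nabla V|^2=\pi n^2\log R-\pi n(n-1)\log d-\pi n\log n+n\kappa+o(1).
$$
The divergent term is cancelled by $e_0$, since $\int_{B_R}e_0-\pi n^2\log R$ has a finite limit independent of $d$. For the potential term, \eqref{size} and \eqref{err} give
$$
\int(1-|V|^2)^2\dif z=\int(P-g)(1-|V|^2)\dif z=n\int(1-|W|^2)^2\dif y+O(1/L).
$$
It remains to integrate $|DV|^2=\e^2d^2|W_{y_2}|^2$. Where $|y|<d/(2n)$ we have $|y'|^{-2}=1+O(|y|/d)$. Elsewhere $\rho\ge c(d+r)$ by \eqref{ysize}, so $|W_{y_2}|\le Cd/(d+r)^2$, and the square of this bound has integral $O(1)$ in $z$. Thus
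$$
\int|DV|^2\dif z=\e^2d^2\Big(n\int_{B_{d/(2n)}}|W_{y_2}|^2\dif y+O(1)\Big)=\e^2d^2\big(\pi n\log d+O(1)\big).
$$
We conclude by using $\log d=L+O(\log L)$ and $\e^2d^2L=(n-1)(d/d_\e)^2$.
\end{proof}

\section{A projected quadratic form}

Every $\phi\in X$ can be written as $\phi(z)=\tilde\phi(y_d(z))$, where $\tilde\phi(\bar y)=\overline{\tilde\phi(y)}$. We have $\tilde\phi\in H^1_{\rm loc}(\R^2)$, by conformal invariance and because a point is removable for $H^1$. We define
$$
\|\phi\|_d^2:=\int\Big(|\nabla\phi|^2+\frac{|\phi|^2}{\rho^2}\Big),\qquad
\langle\phi\rangle_d:=\int_{B_1}\tilde\phi\dif y=\frac1n\int_{\{|y_d|<1\}}\phi\,|y_d'|^2\dif z .
$$
The number $\langle\phi\rangle_d$ is real by symmetry, and $\langle V_d\rangle_d=0$. The next inequality is all the linear theory that we need.

\begin{proposition}\label{coercive}
Let $d\in I$, and let $\phi\in X$ satisfy $\|\phi\|_d<\infty$ and $\langle\phi\rangle_d=0$. Then, for every real function $\eta\in L^2(\R^2)$,
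$$
\int\Big(|\nabla\phi|^2-P|\phi|^2+\frac12\eta^2\Big)\ge c\Big(\|\phi\|_d^2+\int\eta^2\Big)-C\int\frac{(\eta-2V\cdot\phi)^2}{\rho^2}.
$$
\end{proposition}

We deduce it from a statement about one vortex, in which $\e$ plays no role. For $K\ge1$ put $\chi_K(y):=K/(K+1+|y|^2)$ and
$$
A_K(\phi):=\int\big(|\nabla\phi|^2+2\chi_K\,(W\cdot\phi)^2\big)\dif y,\qquad N(\phi):=\int(1-|W|^2)|\phi|^2\dif y .
$$

\begin{lemma}\label{one}
There is $K\ge1$ such that
$$
A_K(\phi)-N(\phi)\ge\frac1K\Big(\int|\nabla\phi|^2+N(\phi)\Big)
$$
whenever $\phi\in H^1_{\rm loc}(\R^2,\CC)$, the right-hand side is finite, $\phi(\bar y)=\overline{\phi(y)}$ and $\int_{B_1}\phi=0$.
\end{lemma}

\begin{proof}
Write $\phi=e^{i\theta}(p+iq)$ with $p,q$ real. Then $q$ is odd in $\theta$, so Wirtinger's inequality applies to it on almost every circle about the origin, and
$$
\int_0^{2\pi}\big(|\phi_\theta|^2-|\phi|^2\big)\dif\theta=\int_0^{2\pi}\big(p_\theta^2+q_\theta^2+4pq_\theta\big)\dif\theta\ge\int_0^{2\pi}\big(\tfrac12q^2-8p^2\big)\dif\theta .
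$$
Hence $\int_0^{2\pi}(|\phi_\theta|^2+9p^2)\ge\frac32\int_0^{2\pi}|\phi|^2$. Fix $R_0$ such that $2\chi_5|W|^2\ge9|y|^{-2}$ and $1-|W|^2\le\frac54|y|^{-2}$ for $|y|\ge R_0$. Since $W\cdot\phi=|W|p$, for all $K\ge5$ and $R\ge R_0$ we obtain
\begin{equation}\label{outer}
\int_{|y|>R}\big(|\nabla\phi|^2+2\chi_K(W\cdot\phi)^2\big)\ge\frac65\int_{|y|>R}(1-|W|^2)|\phi|^2 .
\end{equation}

Suppose that the lemma is false. For each integer $K\ge5$ there is then an admissible $\phi_K$ with
\begin{equation}\label{contra}
\int|\nabla\phi_K|^2+N(\phi_K)=1,\qquad A_K(\phi_K)-N(\phi_K)<1/K .
\end{equation}
A subsequence converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to some $\phi$ with $\int|\nabla\phi|^2+N(\phi)\le1$. By \eqref{outer}, the inequality in \eqref{contra} remains true when the integrals are restricted to $B_R$, $R\ge R_0$. As $\chi_K\to1$ locally uniformly, we find
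$$
\int_{B_R}\big(|\nabla\phi|^2-(1-|W|^2)|\phi|^2+2(W\cdot\phi)^2\big)\le0\quad\text{for all }R\ge R_0 .
$$
So $W\cdot\phi\in L^2$, and Lemma \ref{nondeg} gives $\phi=c_1W_{y_1}+c_2W_{y_2}$ with $c_1,c_2\in\R$. Then $0=\int_{B_1}\phi=\pi w(1)(c_1+ic_2)$, that is, $\phi=0$. Thus $\phi_K\to0$ in $L^2(B_{R_0})$, and \eqref{outer} yields $N(\phi_K)\le\frac56A_K(\phi_K)+o(1)$. By the inequality in \eqref{contra}, both $A_K(\phi_K)$ and $N(\phi_K)$ tend to $0$. This contradicts the normalization.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coercive}]
Take $K$ from Lemma \ref{one} and set $\chi:=|y'|^2\chi_K(y)$. Applying the lemma to $\tilde\phi$ and returning to the variable $z$, we get
\begin{equation}\label{pull}
\int\big(|\nabla\phi|^2-P|\phi|^2+2\chi\,(V\cdot\phi)^2\big)\ge\frac1K\int\big(|\nabla\phi|^2+P|\phi|^2\big)\ge c\|\phi\|_d^2 .
\end{equation}
The last step uses $P\ge c\rho^{-2}$ for $r\ge d/4$, and the Poincar\'e inequality in $B_{d/2}$, where $\rho\simeq d$.

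By \eqref{ysize} we have $\chi\le C\rho^{-2}$. Also $|y'|\le1+n|y|/d$, so the Cauchy-Schwarz inequality gives $\chi\le\frac K{K+1}+\frac{Kn^2}{d^2}\le1-c$. With $h:=\eta-2V\cdot\phi$, it follows that
$$
\frac12\eta^2=\frac{1-\chi}2\,\eta^2+\frac\chi2\,(2V\cdot\phi+h)^2\ge\frac c2\,\eta^2+2\chi\,(V\cdot\phi)^2-C\frac{|\phi||h|}{\rho^2}.
$$
We integrate, use \eqref{pull}, and apply Young's inequality to the last term.
\end{proof}

\section{A projected minimization problem}

To a pair $(d,v)\in I\times X$ we associate the functions
$$
\phi:=v-V_d,\qquad \eta:=|v|^2-|V_d|^2=2V\cdot\phi+|\phi|^2,\qquad m:=|\nabla\phi|^2+|D\phi|^2+\frac{|\phi|^2}{\rho^2}+\eta^2 .
$$

\begin{proposition}\label{exist}
There are $d\in I$ and a smooth solution $v\in X$ of \eqref{planar} such that $\langle\phi\rangle_d=0$ and
\begin{equation}\label{rough}
\Big(\frac d{d_\e}-1\Big)^2+\int m\le C\,\frac{\log L}L .
\end{equation}
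\end{proposition}

The proof relies on the following lower bound.

\begin{lemma}\label{lower}
There is $\sigma>0$, depending only on $n$, such that if $(d,v)\in I\times X$, $E(v)<\infty$, $\langle\phi\rangle_d=0$ and $\|\phi\|_d\le\sigma$, then
$$
E(v)\ge E(V_d)+c\int m-\frac CL .
$$
\end{lemma}

\begin{proof}
From \eqref{eqV} and $2V\cdot\phi=\eta-|\phi|^2$ we obtain the identity
$$
e(v)-e(V)=\dv(\phi\cdot\nabla V)+\frac12\Big(|\nabla\phi|^2-P|\phi|^2+\frac12\eta^2+|D\phi|^2\Big)+\frac12g\eta+DV\cdot D\phi .
$$
Integrate it over $B_R$. The square of the boundary term is at most $CR\int_{\p B_R}|\phi|^2\rho^{-2}$, which tends to $0$ along a sequence $R\to\infty$ because $\phi/\rho\in L^2$. Since $E(v)<\infty$ and $g,DV\in L^2$, we deduce that $\eta,D\phi\in L^2$, and that the identity can be integrated over $\R^2$ with no boundary term. Proposition \ref{coercive} then gives
\begin{equation}\label{expand}
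E(v)-E(V)\ge c\int m-C\int\frac{|\phi|^4}{\rho^2}+\frac12\int g\eta+\int DV\cdot D\phi .
\end{equation}
The Sobolev inequality $\|f\|_{L^2}\le C\|\nabla f\|_{L^1}$, applied to $f=|\phi|^2/\rho$ after cutting off $\phi$ at infinity, shows that
$$
\int\frac{|\phi|^4}{\rho^2}\le C\|\phi\|_d^4\le C\sigma^2\int m .
$$
We fix $\sigma$ so that this term is absorbed. In the last term of \eqref{expand} we integrate by parts on the circles of radius less than $1/\e$. By \eqref{err},
$$
\int g^2+\int_{r<1/\e}\rho^2|D^2V|^2+\int_{r>1/\e}|DV|^2\le\frac C{L^2}+\frac C{L^2}\int_{r<1/\e}\frac1{\rho^2}+C\e^4d^4\le\frac CL .
$$
So the last two terms of \eqref{expand} are bounded in absolute value by $CL^{-1/2}(\int m)^{1/2}$, and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
{\it Step 1: Minimization.} We minimize $E(v)$ over
$$
\mathcal A:=\big\{(d,v)\in I\times X:\ \langle v\rangle_d=0,\ \ \|v-V_d\|_d\le\sigma\big\},
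$$
which contains $(d_\e,V_{d_\e})$. A minimizing sequence has a subsequence along which $d_j\to d$ and $v_j\rightharpoonup v$ in $H^1_{\rm loc}$. Both constraints pass to the limit and $E$ is lower semicontinuous, so $(d,v)$ is a minimizer. By Lemma \ref{lower},
$$
E(V_d)+c\int m-\frac CL\le E(v)\le E(V_{d_\e}).
$$
Since $F(\mu)-F(1)\ge\frac12(\mu-1)^2$, Proposition \ref{energy} gives \eqref{rough}. In particular $d$ is interior to $I$ and $\|\phi\|_d<\sigma$.

\medskip\noindent
{\it Step 2: Removing the constraint.} Write $v=\tilde v\circ y_d$, with $\tilde v=W+\tilde\phi$. For $\delta$ near $d$, the variable $y_d$ is an affine function of $y_\delta$, and
$$
\langle v\rangle_\delta=\int_{B_1}\tilde v\Big(\frac{\delta^n-d^n}{nd^{n-1}}+\Big(\frac\delta d\Big)^{n-1}y\Big)\dif y .
$$
This is a $C^1$ function of $\delta$ because $\tilde v\in H^1_{\rm loc}$. Its derivative at $\delta=d$ is
$$
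\int_{B_1}\Big(\p_{y_1}\tilde v+\frac{n-1}d\,(y_1\p_{y_1}+y_2\p_{y_2})\tilde v\Big)\dif y=\pi w(1)+O\Big(\|\phi\|_d+\frac1d\Big),
$$
which is not zero by \eqref{rough}.

Let $\xi\in X$ be smooth with compact support. For small $\tau\in\R$, the implicit function theorem provides $\delta(\tau)$, tending to $d$ as $\tau\to0$, with $\langle v+\tau\xi\rangle_{\delta(\tau)}=0$. As $\delta\to d$ we have $\rho_\delta/\rho_d\to1$ uniformly, and $\|V_\delta-V_d\|_d\to0$ by \eqref{size}. Hence $(\delta(\tau),v+\tau\xi)\in\mathcal A$ for small $\tau$, and so $E(v+\tau\xi)\ge E(v)$.

The weak form of \eqref{planar} therefore holds for test functions in $X$. It then holds for all test functions, by averaging over the finite group generated by the two symmetries. The operator $\Delta+D^2$ is elliptic with smooth coefficients, and $v\in L^p_{\rm loc}$ for all $p<\infty$, so $v$ is smooth.
\end{proof}

\section{Uniform estimates and proof of Theorem \ref{main}}

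From now on $(d,v)$ is the pair given by Proposition \ref{exist}.

\begin{proposition}\label{uniform}
We have $\|\phi\|_{L^\infty}\le C/L$, and $|v(z)|\to1$ as $|z|\to\infty$.
\end{proposition}

Equation \eqref{planar} is not uniformly elliptic, so for local estimates we return to $\R^3$. We extend $v,V,\phi$ by \eqref{ext}, and real functions such as $\rho,P,g,\eta,m$ by $f(z,t):=f(e^{-i\e t}z)$. We write $\nabla_3$ and $\Delta_3$ for the operators in $\R^3$. Then
$$
m=|\nabla_3\phi|^2+\frac{|\phi|^2}{\rho^2}+\eta^2,\qquad |\nabla_3V|\le\frac C\rho,\qquad |\nabla_3\rho|\le1+\e d\le2 .
$$
We have $\Delta_3v+(1-|v|^2)v=0$ and $1-|v|^2=P-g-\eta$. Subtracting \eqref{eqV}, we find
\begin{equation}\label{eqphi}
-\Delta_3\phi-P\phi+(\eta+g)\,v=\p_t^2V .
\end{equation}
We measure the perturbation on one scale at a time, by
$$
\Lambda^2:=\sup_{R\ge1}\int_{\{R\le\rho\le2R\}}m\dif z .
$$
These planar integrals take the same value on every horizontal plane.

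\begin{lemma}\label{sup}
We have $|v|\le1$, $\ |v(z)|\to1$ as $|z|\to\infty$, and $\|\phi\|_{L^\infty}\le C(\Lambda+1/L)$.
\end{lemma}

\begin{proof}
{\it Step 1: The modulus.} The bound $|v|\le1$ is classical, and here it is immediate. Since $\Delta_3|v|^2\ge2|v|^2(|v|^2-1)$, the function $(|v|^2-1)^+$ is subharmonic in $\R^3$. It is at most $|\eta|$, so its mean over a ball of radius $R$ is $O(1/R)$, and therefore it vanishes. Interior estimates now give $|\nabla_3v|\le C$. Thus $\eta$ is bounded and Lipschitz, uniformly in $\e$, and
$$
|\eta(z)|^4\le C\int_{z+B_1}\eta^2 .
$$
It follows that $\eta\to0$, and hence $|v|\to1$, as $|z|\to\infty$. By \eqref{rough} it also follows that $\|\eta\|_{L^\infty}\to0$ as $\e\to0$. In particular $|v|\ge c$ where $\rho\ge2$. Note also that $|\eta|\le2|\phi|$.

\medskip\noindent
{\it Step 2: The phase.} Let $x_0\in\R^3$ satisfy $R:=\rho(x_0)/4\ge1$. Let $\mathcal B$ be the ball of radius $R$ about $x_0$, and put $[f]_p:=(|\mathcal B|^{-1}\int_{\mathcal B}|f|^p)^{1/p}$. In $\mathcal B$ we have $2R\le\rho\le6R$, so $|v|,|V|\ge c$, and we can write $v/V=|v/V|e^{i\psi}$ with $\psi$ smooth. Since $v/V=1+\phi/V$,
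$$
|e^{i\psi}-1|\le C|\phi|,\qquad |\nabla_3\psi|\le C|\nabla_3(\phi/V)|\le C\sqrt m .
$$
Integrating over horizontal slices gives $\int_{\mathcal B}m\le CR\Lambda^2$. Let $\psi_0$ be the mean of $\psi$ over $\mathcal B$. The Poincar\'e and Sobolev inequalities yield
$$
[\psi-\psi_0]_2+[\phi]_4\le C\Lambda,\qquad\text{and so}\qquad |e^{i\psi_0}-1|\le[\psi-\psi_0]_2+[e^{i\psi}-1]_2\le C\Lambda .
$$
Let $J:=|V|^{-2}\,V\wedge\nabla_3V$. The current $v\wedge\nabla_3v=|v|^2(\nabla_3\psi+J)$ is divergence free, and $\dv(|V|^2J)=V\wedge\p_t^2V$ by \eqref{eqV}. Hence
$$
\dv\big(|v|^2\nabla_3\psi\big)=-\dv(\eta J)-V\wedge\p_t^2V\quad\text{in }\mathcal B .
$$
Here $|\eta J|\le C|\phi|/R$ and $|\p_t^2V|\le C/(LR^2)$. Lemma \ref{moser}, applied to $\psi-\psi_0$, gives $|\psi(x_0)-\psi_0|\le C(\Lambda+1/L)$. At the point $x_0$ we thus have
$$
|\phi|\le\big||v|-|V|\big|+|e^{i\psi}-1|\le C\big(|\eta|+\Lambda+1/L\big).
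$$

\medskip\noindent
{\it Step 3: Conclusion.} Where $\rho\le4$ we have $|\phi|\le4\sqrt m$. With Step 2, this gives $|\phi|\le C(\sqrt m+\Lambda+1/L)$ in all of $\R^3$. So the $L^2$ norm of $\phi$ on any unit ball is at most $C(\Lambda+1/L)$. By \eqref{eqphi}, \eqref{size} and \eqref{err}, we have $|\Delta_3\phi|\le C(|\phi|+1/L)$. The interior $H^2$ estimate and the embedding $H^2\subset L^\infty$ complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
By Lemma \ref{sup}, it suffices to show that $\Lambda\le C/L$. That lemma and \eqref{rough} already tell us that $M:=\|\phi\|_{L^\infty}\to0$ as $\e\to0$.

Fix $R\ge1$. For a constant $\gamma\in(0,1)$ to be chosen, let
$$
\omega:=\min\Big(\frac{\rho_*}R,\frac R{\rho_*}\Big)^\gamma,\qquad \rho_*:=\max(\rho,3).
$$
Then $\omega\le1$ everywhere, $\omega\ge\frac13$ where $R\le\rho\le2R$, and
\begin{equation}\label{weight}
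|\nabla_3\omega|\le\frac{2\gamma\omega}\rho,\qquad \int\frac{\omega^2}{\rho^2}\le\frac C\gamma .
\end{equation}
Since $\omega$ is symmetric and is constant on $\{|y|<1\}$, we have $\omega\phi\in X$ and $\langle\omega\phi\rangle_d=0$. All the integrals below are over the plane $t=0$. Put
$$
T:=\int\Big(\nabla_3\phi\cdot\nabla_3(\omega^2\phi)-P\omega^2|\phi|^2+\frac12\omega^2\eta^2\Big).
$$
We have $\nabla_3\phi\cdot\nabla_3(\omega^2\phi)=|\nabla_3(\omega\phi)|^2-|\nabla_3\omega|^2|\phi|^2$ and $\omega|\nabla_3\phi|\le|\nabla_3(\omega\phi)|+2\omega|\phi|/\rho$. Apply Proposition \ref{coercive} to the pair $(\omega\phi,\omega\eta)$, for which $\omega\eta-2V\cdot\omega\phi=\omega|\phi|^2$. This gives
\begin{equation}\label{below}
T\ge\big(c-CM^2-4\gamma^2\big)\int\omega^2m ,
\end{equation}
with $c$ and $C$ independent of $\gamma$ and $R$.

To bound $T$ from above, we test \eqref{eqphi} with $\omega^2\zeta$, where
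$$
\zeta:=\phi-\tfrac12|\phi|^2v .
$$
The reason for the quadratic correction is that $2v\cdot\phi=\eta+|\phi|^2$, whereas $2v\cdot\zeta=\eta+|\phi|^2(1-|v|^2)$, and the extra factor decays. Indeed, from $0\le1-|v|^2\le|\eta|+C\rho^{-2}$ and $|\nabla_3v|\le|\nabla_3\phi|+C/\rho$ we get
\begin{equation}\label{zeta}
|\nabla_3(\zeta-\phi)|+\frac{|\zeta-\phi|}\rho+\Big|v\cdot\zeta-\frac\eta2\Big|\le CM\sqrt m .
\end{equation}
As $m$ is integrable, radial cut-offs at infinity justify an integration by parts, and we obtain
$$
\int\Big(\nabla_3\phi\cdot\nabla_3(\omega^2\zeta)-P\omega^2\,\phi\cdot\zeta+\omega^2\eta\;v\cdot\zeta\Big)=\int\omega^2\big(D^2V\cdot\zeta-g\,v\cdot\zeta\big).
$$
By \eqref{zeta}, the left-hand side differs from $T$ by at most $CM\int\omega^2m$. By \eqref{zeta}, \eqref{err} and \eqref{weight}, the right-hand side is at most
$$
C\int\omega^2\big(\rho|D^2V|+|g|\big)\sqrt m\le\frac C{L\sqrt\gamma}\Big(\int\omega^2m\Big)^{1/2}.
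$$
Fix $\gamma$ so that $4\gamma^2\le c/2$ in \eqref{below}. Since $M\to0$, we conclude that $\int\omega^2m\le C/L^2$ for small $\e$, uniformly in $R$. Hence $\Lambda\le C/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $u_\e$ by \eqref{defu}. It solves \eqref{GL} and is $2\pi$-periodic in $t$. Let $\mu_\e:=d/d_\e$, which tends to $1$ by \eqref{rough}. Then $f_k^\e(t)=\mu_\e f_k^0(t)=\e a_ke^{it}$. Since $W(e^{it}z)=e^{it}W(z)$,
$$
\prod_{k=1}^nW\Big(\frac{z-f_k^\e(t)}\e\Big)=e^{int}\prod_{k=1}^nW\Big(\frac{e^{-it}z}\e-a_k\Big).
$$
So \eqref{profile} follows from \eqref{prod} and Proposition \ref{uniform}. Finally $|u_\e(z,t)|=|v(e^{-it}z/\e)|$, and Proposition \ref{uniform} gives \eqref{gibbons}.
\end{proof}

\appendix
\section{Results quoted in the proof}

\subsection{The standard vortex and its second variation}

\begin{lemma}[\cite{CEQ,HH}]\label{vortex}
The function $W$ is smooth, $w$ is increasing, $0<w<1$ in $(0,\infty)$, and as $r\to\infty$
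$$
w(r)=1-\frac1{2r^2}+O(r^{-4}),\qquad w'(r)=O(r^{-3}),\qquad w''(r)=O(r^{-4}).
$$
Consequently $1-|W|^2\simeq(1+|y|)^{-2}$ and $|\nabla^jW|\le C(1+|y|)^{-j}$ for $j=1,2$, and there is $\kappa\in\R$ such that
\begin{equation}\label{logW}
\int_{B_R}|W_{y_2}|^2=\frac12\int_{B_R}|\nabla W|^2=\pi\log R+\kappa+o(1)\quad\text{as }R\to\infty .
\end{equation}
\end{lemma}

The bound on $w''$ follows from the two preceding ones and \eqref{ode}. Formula \eqref{logW} follows from rotational symmetry and $|\nabla W|^2=w'^2+w^2/r^2$.

\begin{lemma}[{\cite[Theorem 1.1]{dPFK}}]\label{nondeg}
Let $\phi\in H^1_{\rm loc}(\R^2,\CC)$ be such that $|\nabla\phi|^2+(1-|W|^2)|\phi|^2+(W\cdot\phi)^2$ is integrable. Then
$$
\int\big(|\nabla\phi|^2-(1-|W|^2)|\phi|^2+2(W\cdot\phi)^2\big)\ge0,
$$
with equality only if $\phi=c_1W_{y_1}+c_2W_{y_2}$ for some $c_1,c_2\in\R$.
\end{lemma}

\subsection{An interior elliptic estimate}

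The following is a special case of the De Giorgi-Moser local bound.

\begin{lemma}[{\cite[Theorem 8.17]{GT}}]\label{moser}
Let $\mathcal B\subset\R^3$ be the ball of radius $R$ about $x_0$, and let $[\,\cdot\,]_p$ denote the averaged $L^p$ norm on $\mathcal B$. Suppose that $0<\lambda\le a\le1$ and that a continuous function $\psi\in H^1(\mathcal B)$ solves $\dv(a\nabla\psi)=\dv G+f$ in $\mathcal B$. Then
$$
|\psi(x_0)|\le C(\lambda)\big([\psi]_2+R\,[G]_4+R^2[f]_2\big).
$$
\end{lemma}

\end{document}
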